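\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float,algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{mainformal}{Theorem~\ref{thm:main}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Test}{\mathsf{Test}}
\newcommand{\LS}{\mathsf{LS}}
\DeclareMathOperator{\spn}{span}

\title{Private Release of Adaptive Linear Queries\\ without Online Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nikolov and Tang recently showed that adaptively chosen linear queries can be answered online, under differential privacy, with error within poly-logarithmic factors of the $\gamma_2$ norm of the query matrix. Their proof combines the online factorization theorem of Nikolov, Tang, and Ullman with a layered iterative database construction and an extension of the target charging framework.

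We give a short, self-contained proof. It needs neither online factorization nor the layered construction, and a direct moment calculation takes the place of target charging. Our mechanism splits each query into logarithmically many pieces, predicts each piece by least squares, and uses multiplicative weights to spread the privacy cost of wrong predictions over the universe. The resulting bound is slightly stronger: for a universe of size $N$, a factor $\log^3N$ becomes $\log^{5/2}N$.
\end{abstract}

\section{Introduction}

Differential privacy limits what the output of a computation can reveal about one person. A dataset is a finite sequence of points from a universe $\mathcal U$ of size $N$, and two datasets are neighbors if they differ by the insertion of a single point.

\begin{definition}[Differential privacy \cite{DMNS06}]
A mechanism $\mathcal M$ is $(\eps,\delta)$-differentially private if
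$\Pr[\mathcal M(X)\in E]\le e^\eps\Pr[\mathcal M(X')\in E]+\delta$ for all neighbors $X,X'$ and all events $E$.
\end{definition}

An analyst usually decides what to ask next after seeing earlier answers. Bun, Steinke, and Ullman~\cite{BSU17} asked how much accuracy a private mechanism must give up to serve such an \emph{adaptive} analyst. For linear queries on large datasets, Nikolov and Tang~\cite{NT26} showed that the loss is only poly-logarithmic. The purpose of this paper is to give an elementary proof of their theorem.

\subsection*{Linear Queries}

Identify $\mathcal U$ with $[N]$, and represent a dataset by its histogram $h\in\R^N$, where $h(u)$ is the multiplicity of $u$. A \emph{linear query} is a vector $q\in\R^N$, and its answer is $\ip qh$. The \emph{query matrix} $Q$ of a sequence $q_1,\dots,q_m$ has these vectors as its rows.

\subsection*{Factorization Mechanisms and Adaptivity}

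When $Q$ is known in advance, one can write $Q=LR$, add Gaussian noise to $Rh$, and multiply by $L$~\cite{LMH15}. The best factorization gives error proportional to the norm $\gamma_2(Q)$, and no private mechanism does asymptotically better on large datasets~\cite{ENU20}. Nikolov, Tang, and Ullman~\cite{NTU26} showed that a nearly optimal factorization can be built while the rows of $Q$ arrive. They solve a semidefinite program online to bound the columns of $R$ on average, and then convert this into a bound for every column. This handles queries that do not depend on the answers, but an adaptive analyst can aim a query at the noise.

Nikolov and Tang~\cite{NT26} overcome this in three steps. They first reduce the number of rows of the online factorization to $m$, by way of an equivalent problem on growing positive semidefinite matrices. They then answer queries about $Rh$ with layers of iterative database constructions, which pass directions from one layer to the next. Finally, they prove privacy by extending the target charging analysis of Cohen and Lyu~\cite{CL23} and applying fully adaptive composition~\cite{WRRW23}.

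\subsection*{Our Results}

We reprove the main upper bound of~\cite{NT26}, for its whole range of parameters, without appealing to any of the results above. We do not revisit the lower bound in that paper.

\begin{theorem}[Main Upper Bound, Informal; full version in Section~\ref{sec:main}]\label{thm:main}
There is a differentially private mechanism that, with high probability, answers each of $m$ adaptively chosen linear queries with error at most $\gamma_2(Q)$ times a poly-logarithmic factor.
\end{theorem}

Here is the argument. After rescaling we may assume $\gamma_2(Q)\le1$. The mechanism predicts the answers to certain vectors $v$, and checks each prediction with a noisy test. Only wrong predictions cost privacy, and one wrong prediction costs the universe element $u$ an amount $v(u)^2$. We keep a weight $w(u)$ that is exponential in the cost to $u$ so far. It is then enough to show that the total weight never doubles.

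We write each query as a sum of $K=O(\log N)$ pieces. Bessel's inequality lets us arrange that the $j$-th piece has weighted cost $O(2^{-j})$, and that the $j$-th pieces of all the queries span only $O(2^j)$ dimensions. In that many dimensions, least squares makes $O(2^j\log N)$ wrong predictions. The powers of two cancel, so the weighted cost of the whole interaction is $O(K\log N)$, and a learning rate of the inverse order keeps the total weight bounded.

Adaptivity needs no separate treatment in the accuracy proof. Once every noise variable is small, the argument is deterministic and applies to whichever queries were asked.

\subsection*{Related Works}

The closest work is~\cite{NT26}. From it we take the test used below (called $\mathsf{InsideOrRelease}$ there), the idea of testing a query piece by piece, and the accounting by squared sensitivities of failed tests. The strategy of passing from an average over the universe to a maximum appears in~\cite{NTU26}, as does the factor lost in our Lemma~\ref{lem:scale}, which is a standard doubling argument.

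The other ingredients also have precedents. Predicting, testing, and updating after mistakes is the iterative database construction paradigm~\cite{RR10,HR10,GRU12}. Charging individuals only for failed tests is due to Kaplan, Mansour, and Stemmer~\cite{KMS21}, and was developed further in~\cite{CL23,LCC26}. Lemma~\ref{lem:privacy} plays the role of the weighted target charging lemma of~\cite{NT26}; its proof is a R\'enyi divergence calculation in the style of~\cite{Mir17,FZ21}. Lemma~\ref{lem:ls} is a standard analysis of online ridge regression (see~\cite{ZK11}). Decompositions across dyadic scales are common in offline query release~\cite{BDKT12,NTZ13,BBNS19}, enlarging a subspace when a residual is large is familiar from online PCA~\cite{BGKL15}, and exponential weights are the classical tool for online load balancing~\cite{AAF97}. Our contribution is the combination: splitting queries according to the current weights bounds the cost of adaptive mistakes directly, so no factorization has to be maintained.

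\section{Preliminaries}

\subsection{Notational Conventions}
\begin{itemize}
\item We write $\log$ for the base $2$ logarithm and $\ln$ for the natural one, and assume $m,N\ge2$.
\item $e_u$ is the $u$-th standard basis vector. For positive weights $w\in\R^N$, we set $\|v\|_w^2=\sum_u w(u)v(u)^2$.
\item $\mathrm{Lap}(b)$ has density $e^{-|x|/b}/(2b)$. Its absolute value exceeds $a$ with probability $e^{-a/b}$.
\item $A\lesssim B$ means $A\le CB$, where $C$ depends at most on the constant $c>0$ in the main theorem.
\end{itemize}

\subsection{Matrix Factorization Norms}

Let $\|L\|_{2\to\infty}$ be the largest Euclidean norm of a row of $L$, and $\|R\|_{1\to2}$ the largest Euclidean norm of a column of $R$. Then
\[
\gamma_2(Q)=\min\{\|L\|_{2\to\infty}\|R\|_{1\to2}: Q=LR\}.
\]
Deleting rows cannot increase $\gamma_2$. Every entry of $Q$ is at most $\gamma_2(Q)$ in absolute value, and a single row $q$ has $\gamma_2(q)=\|q\|_\infty$.

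\subsection{Interactive Differential Privacy}

In round $t$, the analyst chooses $q_t$ using the earlier answers and its own coins, and the mechanism replies with $o_t$. There are at most $m$ rounds. The mechanism is $(\eps,\delta)$-differentially private if the transcript is, for every analyst. We allow any $h\in\R^N$, and call $h,h'$ neighbors if they differ in one coordinate, by at most $1$. As in~\cite{NT26}, the mechanism knows $m$ but has no other advance information about $Q$.

\section{Two Properties of the Factorization Norm}

The first property reduces the problem to the case $\gamma_2(Q)\le1$. Fix $c>0$ and put
\[
\Gamma(Q)=\gamma_2(Q)\,\log^{\frac12+c}\!\left(\frac{2\gamma_2(Q)}{\|q_1\|_\infty}\right).
\]
We assume $q_1\ne0$, since initial zero queries can be answered exactly and ignored.

\begin{lemma}[Online rescaling]\label{lem:scale}
There are numbers $0<s_t\lesssim\Gamma(Q)$, each determined by $q_1,\dots,q_t$, such that the matrix with rows $q_t/s_t$ has $\gamma_2$ norm at most $1$.
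\end{lemma}
\begin{proof}
Let $G_t$ be the $\gamma_2$ norm of the first $t$ rows, so that $G_1=\|q_1\|_\infty$ and $G_t$ is nondecreasing. Set
\[
i_t=1+\lfloor\log(G_t/G_1)\rfloor,\qquad \zeta=\sum_{i\ge1}i^{-1-2c},\qquad s_t=\sqrt\zeta\; i_t^{\frac12+c}\,2^{i_t}G_1 .
\]
Since $G_t\le2^{i_t}G_1\le2G_t$, we have $s_t\lesssim\Gamma(Q)$. For the same reason, the block of rescaled rows with $i_t=i$ factors as $L_iR_i$ with $\|L_i\|_{2\to\infty}\le1$ and $\|R_i\|_{1\to2}^2\le i^{-1-2c}/\zeta$. Arrange the $L_i$ block-diagonally and stack the $R_i$. This factors the rescaled matrix with both norms at most $1$.
\end{proof}

The second property is the one that will keep our subspaces small.

\begin{lemma}[Small residuals]\label{lem:bessel}
Let $q_1,\dots,q_D$ be rows of a matrix with $\gamma_2$ norm at most $1$. Then there are vectors $r_i\in q_i+\spn\{q_1,\dots,q_{i-1}\}$ such that $\sum_{i=1}^D r_i(u)^2\le1$ for every $u$.
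\end{lemma}
\begin{proof}
Write $q_i(u)=\ip{\ell_i}{R_u}$ with $\|\ell_i\|_2\le1$ and $\|R_u\|_2\le1$. Let $f_i$ be the component of $\ell_i$ orthogonal to $\ell_1,\dots,\ell_{i-1}$, and take $r_i(u)=\ip{f_i}{R_u}$. The $f_i$ are pairwise orthogonal and have norm at most $1$, so the bound is Bessel's inequality.
\end{proof}

\section{Adaptive Private Query Release}

We first analyze the private test and the prediction rule separately, and then put them together.

\subsection{Privacy of Threshold Tests}

The data will be accessed only through the following subroutine. Its arguments are a vector $v\in\R^N$ and an interval $I$, which may be empty.
\begin{quote}
$\Test(v,I)$: compute $z=\ip vh+Z$ with fresh $Z\sim\mathrm{Lap}(b)$. Return $\bot$ if $z\in I$, and return $z$ otherwise.
\end{quote}
A call that returns a number is a \emph{hit}.

\begin{lemma}[Only hits are charged]\label{lem:privacy}
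Suppose a mechanism accesses $h$ only through a bounded number of calls to $\Test$, with arguments determined by the queries and the earlier outputs. Suppose that, on every execution, all tested vectors have $\|v\|_\infty\le2$, and
\[
\sum_{\text{\rm hits}}v(u)^2\le S\qquad\text{for every }u.
\]
Then the mechanism is $(\eps,\delta)$-differentially private when
\begin{equation}\label{eq:b}
b=20\lambda+9\sqrt{\lambda S/\eps},\qquad \lambda=1+\frac{2\ln(1/\delta)}{\eps}.
\end{equation}
\end{lemma}
\begin{proof}
Fix the analyst's coins, and neighbors $h,h'$ that differ in coordinate $u$. Consider one call, conditioned on all earlier outputs. Let $\rho$ be the likelihood ratio of its output under $h'$ to that under $h$, and let $B$ indicate a hit. Expectations are taken under $h$. With $\theta=|v(u)|/b$, the form of the Laplace density gives $e^{-\theta}\le\rho\le e^{\theta}$. Also $\lambda\theta\le1/10$, so $|\rho-1|\le2\theta$.

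Only one output is not a hit, so $\rho$ is constant on $\{B=0\}$. As $\E[\rho-1]=0$, it follows that
$\E[|\rho-1|(1-B)]=|\E[(\rho-1)B]|\le2\theta\,\E B$. Hence $\E|\rho-1|\le4\theta\,\E B$ and $\E(\rho-1)^2\le8\theta^2\,\E B$. On $[e^{-\theta},e^\theta]$, the second derivative of $x^{-\lambda}$ is at most $2\lambda^2e^{3\lambda\theta}\le4\lambda^2$. Taylor's theorem at $1$ therefore gives
\[
\E[\rho^{-\lambda}]\le1+2\lambda^2\,\E(\rho-1)^2\le1+16\lambda^2\theta^2\,\E B .
\]
Since $\rho^{-\lambda}\ge0.9$ and $1-e^{-40\lambda^2\theta^2}\ge20\lambda^2\theta^2$, we obtain
\[
\E\big[\rho^{-\lambda}e^{-40\lambda^2\theta^2B}\big]\le\E[\rho^{-\lambda}]-18\lambda^2\theta^2\,\E B\le1 .
\]

Now let $\Lambda=\prod_i\rho_i^{-1}$, the product being over all calls. This is the likelihood ratio of the whole sequence of outputs under $h$ to that under $h'$. Applying the last inequality to each call in turn gives $\E[\Lambda^\lambda\exp(-40\lambda^2\sum_i\theta_i^2B_i)]\le1$. By assumption $\sum_i\theta_i^2B_i\le S/b^2$, so
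\[
\E[\Lambda^\lambda]\le e^{40\lambda^2S/b^2}\le e^{\lambda\eps/2}.
\]
By Markov's inequality, $\Pr[\Lambda>e^\eps]\le e^{-\lambda\eps/2}\le\delta$. Thus every event $E$ has $\Pr_h[E]\le e^\eps\Pr_{h'}[E]+\delta$, and this inequality survives averaging over the analyst's coins.
\end{proof}

\subsection{Iterative Database Construction with Least Squares}

Given an initial estimate $y\in\R^N$ and a list $H$ of pairs $(v,z)$, let $\LS(y,H)$ be the vector $x$ that minimizes
\[
\frac1N\|x-y\|_2^2+\sum_{(v,z)\in H}(\ip vx-z)^2 .
\]

\begin{lemma}[Counting mistakes]\label{lem:ls}
Let $a>0$ and $\|y-h\|_\infty\le a$. Let $(v_1,z_1),\dots,(v_k,z_k)$ be a list in which the $v_i$ lie in a subspace of dimension at most $D$, and let $x_i$ be the value of $\LS$ on $y$ and the first $i$ pairs. Suppose that for all $i$,
\[
\|v_i\|_\infty\le2,\qquad |z_i-\ip{v_i}h|\le a,\qquad |z_i-\ip{v_i}{x_{i-1}}|>2a .
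\]
Then $k\le5D\log(2N)$.
\end{lemma}
\begin{proof}
Assume $k\ge1$, and let $F_i$ be the objective minimized by $x_i$. Then $F_i(x)=\min F_i+(x-x_i)^TA_i(x-x_i)$, where $A_i=I/N+\sum_{l\le i}v_lv_l^T$. Put $\kappa_i=v_i^TA_{i-1}^{-1}v_i$. For every $x$, Cauchy--Schwarz gives
\[
4a^2\le\big((z_i-\ip{v_i}x)+\ip{v_i}{x-x_{i-1}}\big)^2\le(1+\kappa_i)\big(F_i(x)-\min F_{i-1}\big).
\]
Taking $x=x_i$ and summing, we get $\sum_i4a^2/(1+\kappa_i)\le\min F_k\le F_k(h)\le2ka^2$. So the numbers $1/(1+\kappa_i)$ have mean at most $1/2$. Since $\det A_i=(1+\kappa_i)\det A_{i-1}$, two applications of the AM--GM inequality give
\[
2^k\le\prod_{i=1}^k(1+\kappa_i)=\det\Big(I+N\sum_{i=1}^kv_iv_i^T\Big)\le\Big(1+\frac{4N^2k}{D}\Big)^{D}.
\]
The second application uses that $N\sum_iv_iv_i^T$ has rank at most $D$ and trace at most $4N^2k$. Thus $s=k/D$ satisfies $2^s\le1+4N^2s$. Either $s<4$, or $s\le2^{s/2}$ and hence $2^{s/2}\le5N^2$. In both cases $s\le5\log(2N)$.
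\end{proof}

\subsection{The Main Algorithm}\label{sec:main}

Set
\[
K=\lceil\log\min(m,N)\rceil,\qquad \eta=\frac1{120K\log(2N)},\qquad S=1+\frac{\log(4N)}\eta,\qquad a=b\ln\frac{N+mK}\beta,
\]
with $b$ as in~\eqref{eq:b}. Relative to the current weights $w$, call a vector $r$ \emph{$j$-cheap} if
\[
\|r\|_\infty\le1\qquad\text{and}\qquad\|r\|_w^2\le2^{1-j}.
\]
At scale $j$, Algorithm~\ref{alg:main} approximates the query $q$ by a vector $p_j$ from a subspace $W_j$, so that $q-p_j$ is $j$-cheap. The pieces of $q$ are the differences between consecutive approximations.

\begin{algorithm}[H]
\caption{Online query release when $\gamma_2(Q)\le1$}\label{alg:main}
\begin{algorithmic}[1]
\State $y(u)\gets\Test(e_u,\emptyset)$ and $w(u)\gets1/N$, for all $u\in[N]$\label{line:init}
\State $W_1,\dots,W_{K-1}\gets\{0\}$; \ $H_1,\dots,H_K\gets$ empty lists
\For{each arriving query $q$}
  \State \textbf{if} $\sum_uw(u)>2$ \textbf{then} release $0$ and go on to the next query\label{line:guard}
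  \State $p_0\gets0$; \ $p_K\gets q$
  \For{$j=1,\dots,K-1$}\Comment{Split}
    \State \textbf{if} no $p\in W_j$ makes $q-p$ $j$-cheap \textbf{then} $W_j\gets W_j+\spn\{q\}$
    \State $p_j\gets$ the shortest $p\in W_j$ that makes $q-p$ $j$-cheap
  \EndFor
  \For{$j=1,\dots,K$}\Comment{Predict and test}
    \State $v_j\gets p_j-p_{j-1}$; \ $g_j\gets\ip{v_j}{\LS(y,H_j)}$
    \State $z\gets\Test(v_j,[g_j-2a,\,g_j+2a])$
    \State \textbf{if} $z\ne\bot$ \textbf{then} append $(v_j,z)$ to $H_j$ and set $g_j\gets z$
  \EndFor
  \State $w(u)\gets w(u)\big(1+\eta\sum_{j\text{ hit}}v_j(u)^2\big)$, for all $u\in[N]$\label{line:update}\Comment{Reweight}
  \State Release $g_1+\dots+g_K$
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Privacy and accuracy for rescaled queries]\label{thm:normalized}
Suppose the analyst is adaptive and always produces a query matrix with $\gamma_2(Q)\le1$. Then Algorithm~\ref{alg:main} is $(\eps,\delta)$-differentially private, and with probability at least $1-\beta$ all of its answers have error at most $3aK$.
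\end{theorem}
\begin{proof}
Call a round \emph{active} if it gets past line~\ref{line:guard}. In an active round, $q-p_j$ is $j$-cheap for all $0\le j\le K$; for $j=0$ this holds because $\|q\|_\infty\le1$ and $\sum_uw(u)\le2$. As $v_j=(q-p_{j-1})-(q-p_j)$, we have
\begin{equation}\label{eq:pieces}
v_1+\dots+v_K=q,\qquad\|v_j\|_\infty\le2,\qquad\|v_j\|_w^2\le12\cdot2^{-j}.
\end{equation}

\emph{Privacy.} Line~\ref{line:update} multiplies $w(u)$ by $1+x$, where $0\le x\le4K\eta\le1$, and so $2^x\le1+x\le2$. An active round starts with $w(u)\le2$, so $w(u)\le4$ at all times. If $\sigma$ is the sum of $v(u)^2$ over the hits after line~\ref{line:init}, this gives $2^{\eta\sigma}/N\le4$, that is, $\sigma\le S-1$. Line~\ref{line:init} contributes a further $1$, and Lemma~\ref{lem:privacy} applies.

\emph{The subspaces stay small.} Let $w^*$ be the weights at the start of the last active round. They sum to at most $2$, and they dominate all earlier weights. Fix $1\le j<K$, and apply Lemma~\ref{lem:bessel} to the $D$ queries that were ever added to $W_j$, in order of arrival. Each $r_i$ has the form $q-p$, where $q$ is the $i$-th of these queries and $p$ was in $W_j$ when $q$ arrived. So $r_i$ was not $j$-cheap at that time. Since $\|r_i\|_\infty\le1$, it follows that $\|r_i\|_{w^*}^2>2^{1-j}$. Therefore
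\[
D\,2^{1-j}\le\sum_uw^*(u)\sum_{i=1}^Dr_i(u)^2\le2,
\]
and the final $W_j$ has dimension at most $2^j$. The same bound holds for $W_0=\{0\}$ and for $W_K=\spn\{q_1,q_2,\dots\}$. Hence, for each $j\in[K]$, the pieces $v_j$ from all rounds lie in a single subspace $W_{j-1}+W_j$ of dimension at most $2^{j+1}$.

\emph{Accuracy.} There are at most $N+mK$ Laplace variables. With probability at least $1-\beta$, all of them are at most $a$ in absolute value; assume this happens. Then Lemma~\ref{lem:ls} applies to each list $H_j$, so there are at most $10\cdot2^j\log(2N)$ hits at scale $j$. By~\eqref{eq:pieces}, each of them adds $\eta\|v_j\|_w^2\le12\eta\,2^{-j}$ to the total weight. The final total weight is therefore at most
\[
1+\sum_{j=1}^K10\cdot2^j\log(2N)\cdot12\eta\,2^{-j}=1+120\eta K\log(2N)=2 .
\]
Weights never decrease, so every round was active. In an active round, the final value of $g_j$ is within $a$ of $\ip{v_j}h$ after a hit, and within $3a$ otherwise. Summing over $j$ bounds the error by $3aK$.
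\end{proof}

It remains to undo the rescaling and substitute the parameters.

\begin{mainformal}[Main Upper Bound, Formal]
Let $m,N\ge2$, $\eps,c>0$, and $\delta,\beta\in(0,1)$. There is an $(\eps,\delta)$-differentially private interactive mechanism with the following guarantee. For every $h\in\R^N$ and every adaptive analyst who asks at most $m$ queries $q_t\in\R^N$, forming a query matrix $Q$, with probability at least $1-\beta$,
\[
\max_t|o_t-\ip{q_t}h|\lesssim\Gamma(Q)\log^{5/2}N\left[\frac{\log m\sqrt{\log(1/\delta)}+\sqrt{\log m}\,\log(1/\delta)}{\eps}+\frac{\log m}{\sqrt\eps}+\sqrt{\log m}\right]\log\frac m\beta .
\]
\end{mainformal}
\begin{proof}
Give $q_t/s_t$ to Algorithm~\ref{alg:main}, with $s_t$ from Lemma~\ref{lem:scale}, and multiply its answer by $s_t$. The scales depend only on the queries, so Theorem~\ref{thm:normalized} gives privacy, and error at most $3aK\max_ts_t$ with probability at least $1-\beta$. Since $S\lesssim K\log^2N$, this error is
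\begin{equation}\label{eq:sharp}
\lesssim\Gamma(Q)\left[K^{3/2}\log N\left(\frac{\sqrt{\log(1/\delta)}}\eps+\frac1{\sqrt\eps}\right)+K\left(\frac{\log(1/\delta)}\eps+1\right)\right]\log\frac{mN}\beta .
\end{equation}
To finish, use $K^{3/2}\lesssim\log m\sqrt{\log N}$, $K\lesssim\sqrt{\log m\log N}$, and $\log(mN/\beta)\le2\log N\log(m/\beta)$.
\end{proof}

The bound of~\cite{NT26} is the same expression with $\log^3N$ in place of $\log^{5/2}N$ and $\log(m\log m/\beta)$ in place of $\log(m/\beta)$, so it follows. (The factor $2$ inside $\Gamma$ only keeps the logarithm from vanishing when $\gamma_2(Q)=\|q_1\|_\infty$.) The intermediate bound~\eqref{eq:sharp} is sharper still. For constant $\eps,\delta,\beta$ and $m=N^{\Theta(1)}$ it is $O(\Gamma(Q)\log^{7/2}N)$, compared with $O(\Gamma(Q)\log^5N)$ in~\cite{NT26}.

\section*{AI Use Statement}

This paper was written by an AI system. Its proofs have not been refereed or formally verified.

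\end{document}
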